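\documentclass[12pt]{amsart}
\usepackage{enumerate}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\def\ga{\gamma}
\def\Ga{\Gamma}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[The edge-vertex inequality via non-backtracking walks]{The edge-vertex entropy inequality via non-backtracking walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider factor of IID processes on the universal cover of a finite graph.
Backhausz, Gerencs\'er and Harangi proved that the edge and vertex entropies
of such a process obey a linear inequality.
We give a short proof of their theorem in its full generality.
The chain rule turns each entropy into a sum over non-backtracking walks
of the finite graph, and these sums can be compared term by term.
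The comparison uses only that more data carry more information.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The edge-vertex inequality on $T_d$}

Let $T_d$ be the infinite tree in which every degree equals $d \geq 3$.
Put independent uniform $[0,1]$ labels on its vertices,
and let each vertex compute a state in a finite set $M$
from the labeled tree around it, with one rule shared by all vertices.
The resulting family of states $X=(X_v)$ is a \emph{factor of IID process}.
Such processes model randomized local algorithms on graphs of large girth.

Neighboring states of a factor of IID cannot be too strongly dependent.
For every edge $uv$, the Shannon entropies satisfy the \emph{edge-vertex inequality}
\begin{equation} \label{eq:original}
\frac{d}{2}\, H(X_u,X_v) \geq (d-1)\, H(X_v) .
\end{equation}
Its roots are in a counting argument of Bollob\'as \cite{bollobas}
and in Bowen's work on the $f$-invariant \cite{f-invariant,bowen}.
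Proofs in this form were given by Backhausz and Szegedy \cite{invtree}
and by Rahman \cite{rahman}.
Inequalities of this type have been applied to independent sets \cite{rv}
and to eigenvectors of random regular graphs \cite{ev}.

\subsection{The general inequality}

Backhausz, Gerencs\'er and Harangi \cite{bgh} extended \eqref{eq:original}
to processes with fewer symmetries, in which the rule used by a vertex
may depend on its image in a finite base graph.
The new inequalities in their paper are all derived from this extension.
(Definitions are recalled in Section \ref{sec:prelim}.)

\begin{introthm}[{\cite[Theorem 1]{bgh}}] \label{thm:general}
Let $G$ be a finite connected simple graph with universal covering map
$\varphi \colon T \to G$, and let $\Ga_\varphi$ be the group of covering transformations.
Let $X$ be a $\Ga_\varphi$-factor of IID process on $T$ with a finite state space.
For $v \in V(G)$ write $\mu_v$ for the law of the state at a lift of $v$,
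and for $e \in E(G)$ write $\mu_e$ for the joint law of the two states on a lift of $e$.
Then
\begin{equation} \label{eq:general}
\sum_{e \in E(G)} H(\mu_e) \geq \sum_{v \in V(G)} (\deg v - 1)\, H(\mu_v) .
\end{equation}
\end{introthm}

Applying this to an $\Aut(T_d)$-factor with $G=K_{d+1}$ gives \eqref{eq:original}.

\subsection{Weights on walks}

Our aim is a simpler proof of Theorem \ref{thm:general}.
By a \emph{walk} we will always mean a finite, directed, non-backtracking walk in $G$,
possibly of length zero. For a vertex $v$ and an edge $e$ of $G$ let
\begin{align*}
P_v &= \{ \text{walks starting at $v$} \} ,\\
P_e &= \{ \text{walks starting at an endpoint of $e$ that do not begin with the edge $e$} \} .
\end{align*}

\begin{introthm} \label{thm:walks}
In the setting of Theorem \ref{thm:general} one can assign a weight $g(p) \geq 0$
to each walk $p$ so that for all $v \in V(G)$ and $e \in E(G)$
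\begin{equation} \label{eq:walks}
H(\mu_v) = \sum_{p \in P_v} g(p)
\qquad \text{and} \qquad
H(\mu_e) \geq \sum_{p \in P_e} g(p) .
\end{equation}
\end{introthm}

A walk starting at $v$ lies in $P_e$ for at least $\deg v - 1$ edges $e$,
so Theorem \ref{thm:general} follows by adding up.

The idea behind \eqref{eq:walks} is that every vertex of $T$
reads the labels one at a time, nearest first.
The weight $g(p)$ is what a vertex learns about its own state
from the label at the end of $p$.
An edge reads a label as soon as one of its endpoints does,
and it learns at least as much from the label as that endpoint.

Several of these ideas have appeared before.
Expanding entropies label by label, and comparing the gain of an edge with that of an endpoint,
is the method of Cs\'oka, Harangi and Vir\'ag \cite{chv}.
Khoury and Schild \cite{ks} reveal labels by distance, a layer at a time.
Growing a neighborhood in small steps goes back to Bowen \cite{f-invariant}.
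What we add is the use of a single list of walks
to give every vertex and every edge its own reading order.
These orders fit together so that the comparison reduces to one inclusion of sets.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} recalls definitions and standard facts.
Section \ref{sec:comparisons} discusses sharpness and earlier proofs;
nothing in it is used later.
The proof is in Section \ref{sec:proof}.

\section{Preliminaries} \label{sec:prelim}

\subsection{Factors of IID} \label{sec:factors}

The group $\Ga_\varphi$ consists of the automorphisms $\ga$ of $T$
with $\varphi \circ \ga = \varphi$.
It acts on functions on $V(T)$ by $(\ga \cdot f)(x) = f(\ga^{-1}x)$.
Let $Z=(Z_x)_{x \in V(T)}$ be independent uniform $[0,1]$ labels,
and write $Z_A=(Z_x)_{x \in A}$ for $A \subseteq V(T)$.
A \emph{$\Ga_\varphi$-factor of IID process} with state space $M$ is a process $X=F(Z)$,
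where $F \colon [0,1]^{V(T)} \to M^{V(T)}$ is measurable and commutes with the action.
Since $\ga \cdot Z$ has the same law as $Z$,
the joint law of $(X,Z)$ is $\Ga_\varphi$-invariant.

\subsection{Walks and the universal cover} \label{sec:cover}

Let $\hat v$ be a lift of $v$.
A walk $p \in P_v$ lifts uniquely to a path in $T$ starting at $\hat v$,
and we denote the endpoint of this path by $\hat v p$.
As $T$ is a tree, $p \mapsto \hat v p$ is a bijection from $P_v$ to $V(T)$.
If $\hat v'$ is another lift of $v$,
then $\hat v p \mapsto \hat v' p$ is a covering transformation.

Now let $\hat e = \hat u \hat v$ be a lift of the edge $e=uv$.
The walks in $P_e$ that start at $u$ correspond to the vertices on the $\hat u$-side of $\hat e$,
and those that start at $v$ correspond to the vertices on the $\hat v$-side.
Thus $P_e$ is also in bijection with $V(T)$.
We call the walk corresponding to $x \in V(T)$ the \emph{$\hat e$-address} of $x$.
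It is the projection of the path to $x$ from the nearer endpoint of $\hat e$.

\subsection{Mutual information}

We use the following textbook facts, valid for random variables
with values in standard Borel spaces \cite[Chapter 3]{pw}.
Mutual information is nonnegative, and it vanishes for independent variables.
It satisfies the chain rule $I(U;V,V') = I(U;V) + I(U;V' \mid V)$, and it is monotone:
\begin{equation} \label{eq:monotone}
I(U;V,V') \geq I(U;V) .
\end{equation}
If $W$ takes finitely many values, then $I(U;W \mid V) = H(W \mid V) - H(W \mid U,V)$.

We need the chain rule in the following form.

\begin{lemma} \label{lem:chain}
Let $U_1,U_2,\ldots$ be a finite or infinite sequence of independent random variables,
and let $W$ be a measurable function of them taking finitely many values. Then
$$ H(W) = \sum_{n} I(U_n ; W, U_1, \ldots, U_{n-1}) .$$
\end{lemma}

\begin{proof}
By independence, the $n$-th term equals
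$$ I(U_n ; W \mid U_1,\ldots,U_{n-1}) = H(W \mid U_1,\ldots,U_{n-1}) - H(W \mid U_1,\ldots,U_n) .$$
So the first $n$ terms add up to $H(W) - H(W \mid U_1,\ldots,U_n)$.
By the martingale convergence theorem, the conditional law of $W$ given $U_1,\ldots,U_n$
tends almost surely to a point mass.
Hence $H(W \mid U_1,\ldots,U_n) \to 0$ by bounded convergence.
\end{proof}

\section{Sharpness and comparisons} \label{sec:comparisons}

\subsection{Sharpness}

The following is a version of the example in \cite[Section 4.1]{bgh}.
Fix $R \geq 0$, and let $X_{\hat v}$ list the first binary digits of the labels $Z_{\hat v p}$
for the walks $p \in P_v$ of length at most $R$.
Give these walks weight $\log 2$ and all longer walks weight $0$.
Then both relations in \eqref{eq:walks} are equalities,
and the two sides of \eqref{eq:general} differ by $|V(G)| \log 2$.
If $G$ contains a cycle, the ratio of the two sides therefore tends to $1$ as $R \to \infty$.

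\subsection{Earlier proofs}

The proof in \cite{bgh} approximates $X$ by finite-radius factors
and transfers these to random lifts of $G$.
It then needs a bound on short cycles, the Azuma--Hoeffding inequality
and an asymptotic count of colorings.

Cs\'oka, Harangi and Vir\'ag \cite{chv} removed the counting,
and their method applies to unimodular quasi-transitive settings far beyond trees.
They reveal the labels in an order that is common to all vertices.
To make the gains invariant, they pass to finite-radius factors and average over a random order.
They finish with the Mass-Transport Principle,
a decomposition into level sets and an isoperimetric constant.
In our proof the order moves with the observer, so invariance is automatic
and none of these steps is needed.

The most direct earlier argument known to us is that of
Khoury and Schild \cite[Section 7]{ks}, written for symmetric rules of finite radius.
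They compare the entropy revealed by one more layer around a vertex
with the entropy revealed around an edge.
For each layer they use twice that the information carried by independent inputs is superadditive:
first for the branches at a vertex, and then for the two sides of an edge.
With single labels in place of layers, the step at a vertex becomes an identity,
and the step at an edge becomes an instance of \eqref{eq:monotone}.
There is then no alternation between two kinds of estimates.

For free groups, Bowen \cite[Proposition 5.1]{f-invariant} showed that
the difference of the two sides of \eqref{eq:general} does not increase under splittings.
Seward \cite{seward} expanded the $f$-invariant along an ordering of the group by word length.
Shlyakhtenko \cite[Lemma 2.1]{shl} proved Bowen's monotonicity
for invariant submodular functions by adding one point at a time,
and his count of new points is the analogue of our count of $\deg v - 1$ edges.
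The free group case of \eqref{eq:general} can be deduced from this monotonicity,
applied to the joint entropies of $X$ and $Z$.
That route first makes the labels discrete and the radius finite,
and afterwards cancels the entropy of the labels.
Lemma \ref{lem:chain} lets us work with the given process directly.

\section{Proof of the general inequality} \label{sec:proof}

There are finitely many walks of each length,
so we can list all walks of $G$ in one sequence with shorter walks before longer ones.
Fix such a list, and write $q<p$ if $q$ comes before $p$.
We prove Theorem \ref{thm:walks} by defining the weights
and then applying Lemma \ref{lem:chain} to a vertex and to an edge.

\subsection*{a) The weights}

For a walk $p \in P_v$ and a lift $\hat v$ of $v$, put
$$ g(p) = I\big( Z_{\hat v p} \,;\, X_{\hat v}, Z_A \big) \geq 0,
\qquad \text{where } A = \{ \hat v q : q \in P_v,\ q<p \} .$$
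This number does not depend on the lift,
because $\hat v q \mapsto \hat v' q$ is a covering transformation
and so preserves the joint law of $(X,Z)$.

\subsection*{b) Vertices}

Apply Lemma \ref{lem:chain} to $W=X_{\hat v}$,
taking the labels $Z_{\hat v p}$, $p \in P_v$, in the order of the list.
The term belonging to $p$ is $g(p)$. Hence $H(\mu_v) = \sum_{p \in P_v} g(p)$.

\subsection*{c) Edges}

Let $\hat e=\hat u \hat v$ be a lift of $e=uv$.
Apply Lemma \ref{lem:chain} to $W=(X_{\hat u},X_{\hat v})$,
taking the labels in the order of their $\hat e$-addresses.
This writes $H(\mu_e)$ as a sum with one term for each $p \in P_e$.
We show that this term is at least $g(p)$.

By symmetry we may assume that $p$ starts at $v$. Its term is then
$$ I\big( Z_{\hat v p} \,;\, X_{\hat u}, X_{\hat v}, Z_B \big) ,$$
where $B$ is the set of vertices whose address comes before $p$.
The set $A$ in the definition of $g(p)$ is contained in $B$.
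Indeed, let $q \in P_v$ and $q<p$.
The address of $\hat v q$ is either $q$ itself or, if $q$ begins with $e$,
the shorter walk obtained by deleting the first step of $q$.
In both cases it comes before $p$.
So the term is at least $g(p)$ by \eqref{eq:monotone},
and $H(\mu_e) \geq \sum_{p \in P_e} g(p)$.
This proves Theorem \ref{thm:walks}.

\subsection*{Adding up}

A walk $p \in P_v$ lies in $P_e$ for every edge $e$ at $v$ other than the first edge of $p$.
Since the weights are nonnegative,
$$ \sum_{e \in E(G)} H(\mu_e)
\geq \sum_{e \in E(G)} \sum_{p \in P_e} g(p)
\geq \sum_{v \in V(G)} (\deg v - 1) \sum_{p \in P_v} g(p)
= \sum_{v \in V(G)} (\deg v - 1) H(\mu_v) .$$
This proves Theorem \ref{thm:general}. \qed

\begin{remark*}
The walk of length zero at $v$ has weight $I(Z_{\hat v};X_{\hat v})$
and is counted $\deg v$ times.
So \eqref{eq:general} remains true with $\sum_{v \in V(G)} I(Z_{\hat v};X_{\hat v})$
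added to its right-hand side.
In this form it is an equality for the example of Section \ref{sec:comparisons}.
\end{remark*}

\begin{thebibliography}{99}

\bibitem{bgh}
\'A.~Backhausz, B.~Gerencs\'er and V.~Harangi,
\emph{Entropy inequalities for factors of IID},
Groups Geom. Dyn. \textbf{13} (2019), 389--414; arXiv:1706.04937.

\bibitem{invtree}
\'A.~Backhausz and B.~Szegedy,
\emph{On large-girth regular graphs and random processes on trees},
Random Structures Algorithms \textbf{53} (2018), 389--416.

\bibitem{ev}
\'A.~Backhausz and B.~Szegedy,
\emph{On the almost eigenvectors of random regular graphs},
Ann. Probab. \textbf{47} (2019), 1677--1725.

\bibitem{bollobas}
B.~Bollob\'as,
\emph{The independence ratio of regular graphs},
Proc. Amer. Math. Soc. \textbf{83} (1981), 433--436.

\bibitem{f-invariant}
L.~Bowen,
\emph{A measure-conjugacy invariant for free group actions},
Ann. of Math. (2) \textbf{171} (2010), 1387--1400.

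\bibitem{bowen}
L.~Bowen,
\emph{The ergodic theory of free group actions: entropy and the $f$-invariant},
Groups Geom. Dyn. \textbf{4} (2010), 419--432.

\bibitem{chv}
E.~Cs\'oka, V.~Harangi and B.~Vir\'ag,
\emph{Entropy and expansion},
Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{56} (2020), 2428--2444.

\bibitem{ks}
S.~Khoury and A.~Schild,
\emph{No truly sublogarithmic-round algorithm for distributed MIS in the LOCAL model},
preprint (2026), arXiv:2610.18215.

\bibitem{pw}
Y.~Polyanskiy and Y.~Wu,
\emph{Information Theory: From Coding to Learning},
Cambridge University Press, 2025.

\bibitem{rahman}
M.~Rahman,
\emph{Factor of IID percolation on trees},
SIAM J. Discrete Math. \textbf{30} (2016), 2217--2242.

\bibitem{rv}
M.~Rahman and B.~Vir\'ag,
\emph{Local algorithms for independent sets are half-optimal},
Ann. Probab. \textbf{45} (2017), 1543--1577.

\bibitem{seward}
B.~Seward,
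\emph{Finite entropy actions of free groups, rigidity of stabilizers, and a Howe--Moore type phenomenon},
J. Anal. Math. \textbf{129} (2016), 309--340.

\bibitem{shl}
D.~Shlyakhtenko,
\emph{Entropy for free group actions and rigidity of Connes--St{\o}rmer shifts},
preprint (2026), arXiv:2612.38105.

\end{thebibliography}

\end{document}
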